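\documentclass[a4paper,12pt]{article}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{corollary}{{\sc Corollary}}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\mm}{\mathit{maximin}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\phrag}{Phragm\'en}

\begin{document}
\sloppy

\title{The Limits of the D'Hondt Principle: An Impossibility Theorem and a
Characterization of the Maximin Support Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study approval-based multiwinner rules that obey the inequality defining
the D'Hondt method. Every priceable rule does so. We prove that no such rule
is house monotonic and satisfies extended justified representation. Among
those that are independent of losers, population monotonicity forces
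\phrag's optimal rule, and so also excludes house monotonicity. If population
monotonicity is required only for fully elected slates, house monotonicity
becomes possible, and the maximin support method is the only rule that
achieves it.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The D'Hondt method gives each party at least its lower quota, never takes a
seat away when the house grows, and never punishes a party for growing
\citep{BY}. Each of these properties is also desirable when voters approve
individual candidates. Consider an association that elects a council without
knowing how many seats it will be able to fund. It needs one ordered list of
candidates, and it wants the council to be proportional wherever the list is
cut. Its members should also not lose a seat because some of them decide to
approve one more of their own candidates.

\citet{MMS} proposed the \emph{maximin support method} (MMS) as an extension
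of D'Hondt to this setting. It is house monotonic, satisfies a weak form of
population monotonicity, and provides proportional justified representation
(PJR) \citep{PJR}. It fails \emph{extended justified representation} (EJR)
\citep{EJR}. Two questions arise. Could a better rule of the same kind satisfy
EJR? And do the properties of D'Hondt single out MMS? Axiomatic
characterizations were requested for MMS by \citet{MMS} and for \phrag's rules
by \citet{BFJL}.

We answer both questions for rules that satisfy the \emph{D'Hondt inequality}:
the least supported winner has at least the support that a party could give
to one more of its candidates. This is a weak consequence of
\emph{priceability} \citep{PS}. It holds for MMS, for \phrag's sequential
rule, and for the Method of Equal Shares with a priceable completion.

\begin{enumerate}
\item No rule satisfies the D'Hondt inequality, house monotonicity and EJR
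(Theorem~\ref{th:ejr}). In particular, no priceable rule is house monotonic
and satisfies EJR.
\item For rules that satisfy the inequality and are independent of losers,
being population monotonic up to a factor $\rho$ is \emph{equivalent} to
approximating the optimal maximin support within $\rho$
(Theorem~\ref{th:pop}). The case $\rho=1$ characterizes max-\phrag\ up to
tie-breaking. House monotonicity forces $\rho\ge e/(e-1)$
(Theorem~\ref{th:house}).
\item Up to tie-breaking, MMS is the only rule that satisfies the inequality,
house monotonicity, independence of losers, and population monotonicity for
fully elected slates (Theorem~\ref{th:mms}).
\end{enumerate}

Whether EJR and house monotonicity are compatible \emph{without any further
axiom} is a central open problem \citep{LSbook}, and we do not settle it.
Theorem~\ref{th:ejr} shows that a positive solution would have to give up
priceability. The closest earlier result is due to \citet{BF}, who prove the
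corresponding impossibility with weak Pareto optimality as the third axiom. On
the positive side, nested EJR committees exist for two consecutive sizes
\citep{BP}, and for all sizes if every candidate has unlimited copies
\citep{BGPSW}. Earlier characterizations concern Thiele's optimal rule
\citep{LSjet} and sequential valuation rules \citep{DL}. Our proofs in
Section~\ref{sec:mon} measure a committee by letting it compete with a single
outside candidate. This adapts the two-party comparisons of \citet{BY}.

Section~\ref{sec:prel} fixes notation and Section~\ref{sec:review} recalls the
rules under study. Section~\ref{sec:ineq} introduces the D'Hondt inequality.
Section~\ref{sec:prop} treats proportional representation and
Section~\ref{sec:mon} treats monotonicity. Section~\ref{sec:comp} compares
other rules and shows that each axiom of the characterization is needed.
Section~\ref{sec:concl} concludes.

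\section{Preliminaries}
\label{sec:prel}

A \emph{profile} $\mathcal A$ over a finite candidate set $C$ consists of
finitely many voters $i$, each with a ballot $A_i\subseteq C$ and a positive
rational weight. The total weight is $n$. For $K\subseteq C$, let $v(K)$ be the
weight of the voters who approve at least one member of $K$.

A \emph{rule} $R$ assigns to each profile and each $k\le|C|$ a committee
$R(\mathcal A,k)\subseteq C$ of size $k$. Candidates outside the committee are
\emph{losers}. We assume that rules ignore empty ballots and are anonymous and
homogeneous: only the relative weights of the nonempty ballots matter. Thus
rational weights are shorthand for replicated voters. The specific rules below
break ties by a fixed priority order on all possible candidates.

A rule is \emph{house monotonic} if
$R(\mathcal A,k)\subset R(\mathcal A,k+1)$ for all $\mathcal A$ and $k<|C|$.
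Such a rule lists the candidates in an order and elects the first $k$. A rule
is \emph{independent of losers} if deleting a loser from $C$ and from all
ballots never changes the committee.

For a positive integer $\ell$, a group of voters is \emph{$\ell$-cohesive} if
it has weight at least $\ell n/k$ and its members have at least $\ell$ approved
candidates in common. A committee provides \emph{EJR} if, for every $\ell$,
every $\ell$-cohesive group has a member who approves at least $\ell$ winners.

A \emph{party} is a nonempty set $P\subseteq C$ such that every ballot either
equals $P$ or is disjoint from $P$. In a \emph{party-list profile}, $C$ is
partitioned into parties.

\section{Review of the D'Hondt and Maximin Support Methods}
\label{sec:review}

Consider a party-list profile in which party $P_j$ receives $x_j$ seats. The
allocation is a D'Hondt allocation exactly if
\begin{equation}\label{eq:dhondt}
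\min_{j:\,x_j>0}\frac{v(P_j)}{x_j}\;\ge\;\frac{v(P_h)}{x_h+1}
\qquad\text{for every $h$ with $x_h<|P_h|$.}
\end{equation}
The left-hand side is the support of the least supported winner.

This quantity is defined for general profiles as follows. A \emph{support
distribution} for $D\subseteq C$ divides the weight of each voter among the
members of $D$ she approves, if there are any. Let $\mm(\mathcal A,D)$ be the
largest $s$ such that some support distribution gives at least $s$ to every
member of $D$. We omit $\mathcal A$ when it is clear, and set
$\mm(\emptyset)=\infty$. By the max-flow min-cut theorem \citep[see][]{CS},
\begin{equation}\label{eq:hall}
\mm(D)=\min_{\emptyset\ne K\subseteq D}\frac{v(K)}{|K|}.
\end{equation}
Hence $\mm(D)$ cannot increase when $D$ grows, and it depends only on the
approvals given to $D$. If no voter approves members of both $D_1$ and $D_2$,
then
\begin{equation}\label{eq:split}
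\mm(D_1\cup D_2)=\min\{\mm(D_1),\mm(D_2)\}.
\end{equation}

MMS starts with $W=\emptyset$ and repeatedly adds a candidate $c$ that
maximizes the \emph{score} $\mm(W\cup\{c\})$. The rule \emph{max-\phrag}
selects a committee that attains
\[
\opt_k(\mathcal A)=\max_{|D|=k}\mm(\mathcal A,D).
\]
Both descriptions are due to \citet{MMS}. A rule is a
\emph{$\rho$-approximation} if its committee $W$ always satisfies
$\mm(W)\ge\opt_k(\mathcal A)/\rho$. \citet{CS} proved that MMS is a
$2$-approximation, and that approximation within any factor below $1.2$ is
NP-hard.

We also use the standard refinement of max-\phrag, which we call the
\emph{leximin rule}. For each committee, sort the supports of its members
increasingly, and choose the support distribution that makes this vector
lexicographically largest. The rule elects a committee with the largest such
vector, and breaks ties lexicographically by priority.

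\section{A Formal Model for the D'Hondt Principle}
\label{sec:ineq}

Condition~\eqref{eq:dhondt} remains meaningful whenever a profile contains a
party, however the other voters vote.

\begin{definition}
A committee $W$ satisfies the \emph{D'Hondt inequality} if, for every party
$P\not\subseteq W$,
\[
\mm(W)\;\ge\;\frac{v(P)}{|W\cap P|+1}.
\]
A rule satisfies the inequality if all of its committees do.
\end{definition}

Any such rule extends the D'Hondt method. In a profile without parties, the
inequality imposes no constraint.

A committee $W$ is \emph{priceable} \citep{PS} if there are a price $p>0$ and
payments with the following properties. Voters pay only for winners they
approve, and spend at most their weight. Each winner receives exactly $p$. The
approvers of any loser have at most $p$ left in total.

\begin{lemma}\label{lem:price}
Every priceable committee satisfies the D'Hondt inequality.
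\end{lemma}

\begin{proof}
The payments show that $\mm(W)\ge p$. Let $P$ be a party with $x<|P|$ winners.
Its voters spend exactly $xp$, and they are the approvers of a loser.
Therefore $v(P)-xp\le p$, that is, $p\ge v(P)/(x+1)$.
\end{proof}

\begin{lemma}\label{lem:rules}
MMS and the leximin rule satisfy the D'Hondt inequality and are independent of
losers.
\end{lemma}

\begin{proof}
Deleting a loser changes neither the scores of the other candidates under MMS
nor the vectors of the remaining committees under the leximin rule. This gives
independence of losers. For the inequality, let $P$ be a party with $x$
winners and a loser $c$, and put $t=v(P)/(x+1)$.

For MMS, let $W^j$ be the set of the first $j$ winners. We show
$\mm(W^j)\ge t$ by induction, the case $j=0$ being trivial. For $j<k$, the set
$W^j\cup\{c\}$ has at most $x+1$ members in $P$, and its other members lie in
$W^j$. By \eqref{eq:split}, the score of $c$ in round $j+1$ is at least $t$.
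The same is then true of the candidate chosen in that round.

For the leximin rule, suppose that $s=\mm(W)<t$, and let $w$ have support $s$
in the optimal distribution. Each winner in $P$ has support $v(P)/x>s$, so
$w\notin P$. Replace $w$ by $c$. Every winner in $P$ can now receive $t>s$, and
no other remaining winner loses support. The new vector has no entry below $s$
and fewer entries equal to $s$, which contradicts optimality.
\end{proof}

\section{Proportional Representation}
\label{sec:prop}

MMS satisfies the D'Hondt inequality, house monotonicity and PJR. Priceable
completions of the Method of Equal Shares satisfy the inequality and EJR
\citep{PS}. These guarantees cannot be combined.

\begin{theorem}\label{th:ejr}
There is a profile that has no committees $W_1\subset W_2\subset W_3$ of sizes
$279$, $372$ and $576$ such that all three provide EJR and $W_1,W_2$ satisfy
the D'Hondt inequality.
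\end{theorem}

The idea is to use eight groups whose own candidates have slightly too little
support to be elected early. The groups must first be represented by nine
other candidates. When each group later becomes entitled to two winners, there
is one seat too few.

\begin{proof}
All voters have weight one. There are eight disjoint groups $G_1,\dots,G_8$ of
$31$ voters each. Group $G_j$ is split into a set $U_j$ of $16$ voters and five
sets $L_{j,1},\dots,L_{j,5}$ of $3$ voters each. Another $8680$ voters approve
a party $P$ of $560$ candidates. Thus $n=8928$. Table~\ref{tab:profile} lists
all candidates. A voter in $G_j$ approves $g_j$, $g'_j$, and exactly one of the
nine candidates $u_i$ and $l_h$.

\begin{table}[htb]
\centering
\begin{tabular}{llr}\toprule
{\bf Candidates} & {\bf Approved by} & {\bf Votes}\\ \midrule
$u_i$ \ $(i=1,\dots,4)$ & $U_{2i-1}\cup U_{2i}$ & $32$\\
$g_j,\ g'_j$ \ $(j=1,\dots,8)$ & $G_j$ & $31$\\
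$l_h$ \ $(h=1,\dots,5)$ & $L_{1,h}\cup\dots\cup L_{8,h}$ & $24$\\
the $560$ members of $P$ & the remaining voters & $8680$\\ \bottomrule
\end{tabular}
\caption{The profile for Theorem~\ref{th:ejr}.}
\label{tab:profile}
\end{table}

Call the sixteen candidates $g_j,g'_j$ the \emph{group candidates}. Suppose
that $W_1,W_2,W_3$ exist. Neither $W_1$ nor $W_2$ is large enough to contain
$P$, so the D'Hondt inequality applies to $P$ in both.

\emph{Step 1: $W_1$ contains $u_1,\dots,u_4$.} Here $n/k=32$, so the approvers
of each $u_i$ form a $1$-cohesive group. In particular, some winner lies
outside $P$, and $|W_1\cap P|\le278$. The D'Hondt inequality gives
\[
\mm(W_1)\ge\frac{8680}{279}>31.
\]
A group candidate has only $31$ approvers, so none belongs to $W_1$. Apart from
$u_i$, the approvers of $u_i$ approve only group candidates. Hence EJR forces
$u_i\in W_1$ for each $i$.

\emph{Step 2: $W_2$ contains $l_1,\dots,l_5$.} Since $W_1\subset W_2$, we have
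$|W_2\cap P|\le368$. The D'Hondt inequality gives
\[
\mm(W_2)\ge\frac{8680}{369}>\frac{47}{2}.
\]
Suppose that $W_2$ contains $g\in\{g_j,g'_j\}$, and let $i=\lceil j/2\rceil$.
Then $\{g,u_i\}\subseteq W_2$ and $v(\{g,u_i\})=32+15=47$. By \eqref{eq:hall},
$\mm(W_2)\le47/2$, a contradiction. So $W_2$ contains no group candidate. Now
$n/k=24$, so the approvers of each $l_h$ form a $1$-cohesive group. Apart from
$l_h$, they approve only group candidates. Hence $l_h\in W_2$ for each $h$.

\emph{Step 3: $W_3$ is too small.} Here $n/k=15.5$. Each $G_j$ is $2$-cohesive,
so one of its voters approves two winners. At least one of these two is $g_j$
or $g'_j$. The voters of $P$ are $560$-cohesive, because
$8680=560\cdot15.5$, so $P\subseteq W_3$. Together with the nine candidates
inherited from $W_2$, this gives
\[
|W_3|\ge9+8+560=577>576. \qedhere
\]
\end{proof}

\begin{corollary}
No rule satisfies the D'Hondt inequality, house monotonicity and EJR. In
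particular, no priceable rule is house monotonic and satisfies EJR.
\end{corollary}

Theorem~\ref{th:ejr} concerns one profile. The corollary therefore needs
neither anonymity nor homogeneity. It also holds for rules that return several
tied committees, provided that each winning committee extends to a winning
committee of the next size.

\section{Monotonicity}
\label{sec:mon}

\subsection{Population Monotonicity}

In apportionment, population monotonicity says that a party does not lose a
seat to a rival relative to which it has grown. We use a version in which an
arbitrary bloc of voters faces a rival with a single candidate.

For a profile $\mathcal A$ over $C$, a candidate $z\notin C$ and a rational
$b>0$, let $\mathcal A+bz$ be the profile obtained by adding weight $b$ with
ballot $\{z\}$. Note that $\{z\}$ is a party. A profile $\mathcal A'$ over $C$
\emph{enlarges} $\mathcal A$ if it can be obtained by adding voters and adding
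approvals, where voters with equal ballots may be split or merged. By
\eqref{eq:hall}, enlarging a profile cannot decrease any value $\mm(D)$.

\begin{definition}\label{def:pop}
Let $\rho\ge1$. A rule is \emph{$\rho$-population monotonic} if the following
holds for all $k\le|C|$. Whenever $z$ loses in $(\mathcal A+bz,k)$, the profile
$\mathcal A'$ enlarges $\mathcal A$, and $b'<b/\rho$, candidate $z$ also loses
in $(\mathcal A'+b'z,k)$.

The rule is \emph{population monotonic} if this holds for $\rho=1$. It is
\emph{slate monotonic} if this holds for $\rho=1$ and $k=|C|$.
\end{definition}

Slate monotonicity protects only a bloc whose candidates have all been
elected. Such a bloc must not lose a seat to a shrinking rival because it
gains voters or approvals. The next lemma shows how maximin support arises
from these requirements.

\begin{lemma}\label{lem:key}
Let $R$ satisfy the D'Hondt inequality, and let $\mathcal A$ be a profile
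over~$C$.
\begin{enumerate}
\item If $R$ is $\rho$-population monotonic and $\rho b<\opt_k(\mathcal A)$,
then $z$ loses in $(\mathcal A+bz,k)$.
\item If $R$ is slate monotonic and $b<\mm(\mathcal A,C)$, then $z$ loses in
$(\mathcal A+bz,|C|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\opt_k(\mathcal A)$. Choose a committee $D$ of size $k$ and a support
distribution that gives at least $s$ to each member of $D$. The distribution
solves a linear program with rational data, so we may take it to be rational.

Form a profile $\mathcal A^\circ$ over $C$ as follows. Split each voter
according to the distribution, and let each piece approve only the candidate to
which it is assigned. Discard the voters who approve no member of $D$. Then
$\mathcal A$ enlarges $\mathcal A^\circ$. In $\mathcal A^\circ$, each $d\in D$
is a one-member party of weight at least $s$.

Choose a rational $b^\circ$ with $\rho b<b^\circ<s$, and let
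$W=R(\mathcal A^\circ+b^\circ z,k)$. If $z\in W$, then some $d\in D$ loses, and
the D'Hondt inequality for $\{d\}$ gives $\mm(W)\ge s$. But $z\in W$ also gives
$\mm(W)\le b^\circ<s$. So $z$ loses. Since $b<b^\circ/\rho$,
Definition~\ref{def:pop} shows that $z$ loses in $(\mathcal A+bz,k)$.

The argument applies Definition~\ref{def:pop} only to the given $k$. The second
statement is therefore the case $\rho=1$, $k=|C|$.
\end{proof}

\begin{theorem}\label{th:pop}
Let $R$ satisfy the D'Hondt inequality and be independent of losers. For every
$\rho\ge1$, the rule $R$ is $\rho$-population monotonic if and only if it is a
$\rho$-approximation.
\end{theorem}

\begin{proof}
Suppose that $R$ is $\rho$-population monotonic. There is nothing to prove if
$\opt_k(\mathcal A)=0$. Otherwise, take any rational $b$ with
$0<b<\opt_k(\mathcal A)/\rho$. By Lemma~\ref{lem:key}, $z$ loses in
$(\mathcal A+bz,k)$. Deleting $z$ leaves the profile $\mathcal A$, so the
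committee is $R(\mathcal A,k)$. The D'Hondt inequality for $\{z\}$ gives
$\mm(R(\mathcal A,k))\ge b$. Now let $b$ tend to $\opt_k(\mathcal A)/\rho$.

Conversely, let $R$ be a $\rho$-approximation. Suppose that $z$ loses in
$(\mathcal A+bz,k)$ and that $\mathcal A'$ enlarges $\mathcal A$. By the
D'Hondt inequality,
\[
b\le\opt_k(\mathcal A)\le\opt_k(\mathcal A')\le\opt_k(\mathcal A'+b'z).
\]
Hence the committee $R(\mathcal A'+b'z,k)$ has maximin support at least
$b/\rho$. If $b'<b/\rho$, it cannot contain $z$.
\end{proof}

\begin{corollary}\label{cor:phrag}
A rule that satisfies the D'Hondt inequality, independence of losers and
population monotonicity always selects a max-\phrag\ committee. The leximin
rule has all three properties.
\end{corollary}

Every rule with these properties is therefore NP-hard to compute. More
precisely, Theorem~\ref{th:pop} and the results of \citet{CS} show that no
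polynomial-time rule in this class is $\rho$-population monotonic for
$\rho<1.2$, unless $\mathrm P=\mathrm{NP}$. They also show that MMS is
$2$-population monotonic.

\subsection{House Monotonicity}

D'Hondt has both monotonicity properties. With approval ballots they conflict,
even if running time is unrestricted. The proof uses the product construction
familiar from maximum coverage \citep{Feige}.

\begin{theorem}\label{th:house}
No rule that is house monotonic and independent of losers is a
$\rho$-approximation for $\rho<e/(e-1)$. If the rule also satisfies the D'Hondt
inequality, it is not $\rho$-population monotonic for any such $\rho$.
\end{theorem}

\begin{proof}
Fix $k\ge2$. The voters are the points of $\{1,\dots,k\}^k$, with unit weights.
For each coordinate $j$ and each value $t$, there is a candidate approved by
the voters whose $j$-th coordinate is $t$.

For $i=1,\dots,k-1$, consider the $i$-th candidate in the order that the rule
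produces for the current profile. Delete the other candidates of her
coordinate. All earlier candidates are by then the only remaining ones of their
coordinates. So the $i$-th candidate belongs to a new coordinate, and the
deleted candidates are losers for all sizes up to $i$. By independence of
losers, the first $i$ positions of the order do not change.

In the final profile, one coordinate retains all its $k$ candidates. They
partition the voters, so $\opt_k\ge k^{k-1}$. The rule's committee $W$ of size
$k$ has one candidate from each coordinate. By \eqref{eq:hall},
\[
\mm(W)\le\frac{k^k-(k-1)^k}{k}=k^{k-1}\bigl(1-(1-1/k)^k\bigr).
\]
Letting $k\to\infty$ proves the first claim. The second follows from
Theorem~\ref{th:pop}.
\end{proof}

\subsection{Characterization of the Maximin Support Method}

Restricting population monotonicity to slates removes the conflict, and it
leaves exactly one method.

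\begin{theorem}\label{th:mms}
MMS satisfies the D'Hondt inequality, house monotonicity, independence of
losers and slate monotonicity. Conversely, let $R$ have these four properties.
Then, for every profile $\mathcal A$ and every $k<|C|$, the candidate that $R$
adds to $W=R(\mathcal A,k)$ maximizes $\mm(W\cup\{c\})$ over
$c\in C\setminus W$.
\end{theorem}

\begin{proof}
MMS is house monotonic by construction. By Lemma~\ref{lem:rules}, only slate
monotonicity remains to be checked. Suppose that $z$ loses in
$(\mathcal A+bz,|C|)$, that $\mathcal A'$ enlarges $\mathcal A$, and that
$b'<b$. The D'Hondt inequality gives
\[
b'<b\le\mm(\mathcal A,C)\le\mm(\mathcal A',C).
\]
In $\mathcal A'+b'z$, the score of $z$ is always at most $b'$. As long as $z$
has not been chosen, each remaining member of $C$ has score at least
$\mm(\mathcal A',C)$. So all of $C$ is chosen before $z$.

For the converse, let $c_1,c_2,\dots$ be the order that $R$ produces for
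$\mathcal A$, and write $W^j=\{c_1,\dots,c_j\}$. Suppose that some
$c\notin W^k$ does better than $c_{k+1}$. Choose a rational $b$ with
\begin{equation}\label{eq:b}
\mm(W^{k+1})<b<\mm(W^k\cup\{c\}).
\end{equation}
Consider the position of $z$ in the order that $R$ produces for
$\mathcal A+bz$.

\emph{Case 1: $z$ is not among the first $k+1$ candidates.} Then $z$ loses at
size $k+1$. Deleting $z$ shows that the committee of this size is $W^{k+1}$.
The D'Hondt inequality for $\{z\}$ gives $\mm(W^{k+1})\ge b$, contradicting
\eqref{eq:b}.

\emph{Case 2: $z$ is in position $j+1$, where $0\le j\le k$.} Then $z$ loses at
size $j$, so deleting $z$ shows that the first $j$ candidates form $W^j$. Hence
\[
R(\mathcal A+bz,j+1)=W^j\cup\{z\}.
\]
Let $d=c_{j+1}$ if $j<k$, and let $d=c$ if $j=k$. The set $D=W^j\cup\{d\}$ is
contained in $W^k\cup\{c\}$, so $\mm(D)>b$ by \eqref{eq:b}.

Delete all members of $C\setminus D$, one at a time. They are losers at size
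$j+1$, so the committee remains $W^j\cup\{z\}$. The resulting election is
$(\mathcal B+bz,|D|)$, where $\mathcal B$ is the restriction of $\mathcal A$ to
$D$. Since $\mm(\mathcal B,D)>b$, the second part of Lemma~\ref{lem:key} says
that $z$ loses in this election. This is a contradiction.
\end{proof}

\section{Comparison With Other Rules}
\label{sec:comp}

The classical sequential extensions of D'Hondt already fail slate monotonicity
with three candidates.

\begin{example}\label{ex:paradox}
Let $k=2$. Eight voters approve $\{c_1\}$, eight approve $\{c_2\}$, and seven
approve $\{z\}$. Every extension of D'Hondt elects $\{c_1,c_2\}$. Now let six
of the $c_2$-voters also approve $c_1$, and let one of the $z$-voters leave.

\phrag's sequential rule first elects $c_1$ and gives load $1/14$ to each of
her approvers. Electing $c_2$ next would require load $(1+6/14)/8=5/28$.
Electing $z$ requires only $1/6$, so $z$ takes the seat.

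Thiele's optimal and sequential rules also elect $\{c_1,z\}$, whose harmonic
score is $20$, against $19$ for $\{c_1,c_2\}$. MMS retains $\{c_1,c_2\}$,
because $\mm(\{c_1,c_2\})=8>6$.
\end{example}

None of the four axioms in Theorem~\ref{th:mms} can be dropped. Each of the
following rules differs from MMS and satisfies the other three.

\paragraph{Without slate monotonicity.} \phrag's sequential rule is house
monotonic and independent of losers. It is priceable whenever at least $k$
candidates have approvers \citep{PS}, so Lemma~\ref{lem:price} applies.
Otherwise it elects all approved candidates, and the D'Hondt inequality is
trivial. Example~\ref{ex:paradox} separates it from MMS.

\paragraph{Without house monotonicity.} The leximin rule has the other three
properties by Corollary~\ref{cor:phrag}. It is not house monotonic by
Theorem~\ref{th:house}.

\paragraph{Without the D'Hondt inequality.} Approval voting, which orders the
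candidates by $v(\{c\})$, has the other three properties. It does not extend
D'Hondt.

\paragraph{Without independence of losers.} Join two candidates if some voter
approves both, and list each connected component in priority order. Give the
$j$-th candidate of a component the score $\mm(D)$, where $D$ consists of its
first $j$ candidates. Order all candidates by decreasing score, breaking ties
by priority.

This rule is house monotonic, and each of its committees consists of initial
segments of the components. By \eqref{eq:split}, $\mm(W)$ is the smallest score
in $W$. A party $P$ with positive weight is a component, and its first loser
has score $v(P)/(|W\cap P|+1)$. This gives the D'Hondt inequality. The smallest
score in $C$ is $\mm(C)$ and the score of $z$ is its weight, which gives slate
monotonicity. On a connected profile the rule simply follows the priority
order, so it is not MMS.

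\section{Conclusions}
\label{sec:concl}

For rules that obey the D'Hondt inequality, the failure of EJR is an
unavoidable consequence of house monotonicity. Among those that are also
independent of losers, the maximin support objective measures exactly how
badly population monotonicity can fail. Full population monotonicity leads to
max-\phrag. House monotonicity together with slate monotonicity leads to MMS.

Two problems remain open. The first is whether some house monotonic rule that
violates the D'Hondt inequality satisfies EJR. The second is to find the best
approximation factor of a house monotonic rule that is independent of losers.
By Theorem~\ref{th:house} and the guarantee of MMS, this factor lies between
$e/(e-1)$ and $2$.

\end{document}
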